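# The Mott transition, quark coalescence and the birth of mesons in the NJL model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When quark matter cools through the Mott transition, pions and kaons emerge from the quark-antiquark continuum as bound states. We determine how many are formed, from the real-time dynamics of the Nambu–Jona-Lasinio (NJL) model at leading order in $1/N_c$. The quarks may be out of equilibrium and coupled to a gluon bath. For slow cooling of a stable background, each meson mode is born with occupation $f\bar f/(1-f-\bar f)$, where $f$ and $\bar f$ refer to the quark and antiquark that move with the velocity of the meson. The equal-velocity combination rule thus follows from the Lagrangian, with its normalization fixed. We also obtain the coalescence kernel in closed form and the rate equation that holds after the transition. The mesons take over the entropy of the captured pairs unchanged.

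---

Quantum Chromodynamics (QCD) describes hot matter in terms of quarks and gluons, while experiments record hadrons. The conversion of one into the other cannot yet be computed in real time from QCD, so it is studied in effective theories. The NJL model is the simplest of these in which pions and kaons are built dynamically from quarks with the correct chiral properties [1].

In this model the mesons dissolve into the quark-antiquark continuum above a Mott temperature [2]. Raha [3] found that the pion and kaon widths both vanish near 200 MeV, and used the pion width in rate equations for the hadronization of a non-equilibrium plasma. The formation term in those equations was postulated by analogy with coagulation in colloids, and the entropy was found to fall where the gluons drop out. The static side of the problem has since become well understood: the poles have been followed to the second sheet [4], and the Beth-Uhlenbeck approach carries equilibrium thermodynamics through the transition [5]. Here we ask the dynamical question of how many mesons are present once the bound state appears.

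We use the three-flavour Lagrangian [1]

$$
\mathcal L=\bar q(i\gamma\cdot\partial-\mathbf m)q+\frac{g_s}{2}\sum_{a=0}^{8}\big[(\bar q\lambda_aq)^2+(\bar qi\gamma_5\lambda_aq)^2\big]+g_D\big[\det\bar q(1-\gamma_5)q+\text{h.c.}\big]. \tag{1}
$$

With condensates $\sigma_i=\langle\bar q_iq_i\rangle$, the masses and pseudoscalar couplings are

$$
M_u=m_u-2g_s\sigma_u-2g_D\sigma_d\sigma_s\ \ (\text{and cyclic}),\qquad G_\pi=g_s+g_D\sigma_s,\quad G_K=g_s+g_D\sigma_d . \tag{2}
$$

We assume isospin symmetry. The system is homogeneous and expands with scale factors $a_1,a_2,a_3$, which includes Bjorken flow. Momenta $\mathbf p$ are comoving, the physical ones are $\tilde p_k=p_k/a_k$, and $V=a_1a_2a_3$. The background, with $M_i>0$ and $G>0$, is a smooth function of a slow time $s=\epsilon t\in[s_i,s_f]$.

The gluons are represented by a Markovian bath that fills and empties each quark mode:

$$
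\partial_sf=\Gamma^+(1-f)-\Gamma^-f . \tag{3}
$$

The rates are smooth and independent of spin and colour. Suitable rates reproduce any smooth history $0<f<1$, while $\Gamma^\pm=0$ gives the closed NJL system.

Consider a meson of momentum $\mathbf P$ and flavour $i\bar j=u\bar d$ or $u\bar s$. Let 1 be a mean-field mode of flavour $i$ and momentum $\mathbf p$, and 2 a mode of flavour $j$ and momentum $\mathbf p-\mathbf P$. Each may have either sign of energy; a negative-energy mode has occupation $1-\bar f$. For the pair $\alpha=(1,2)$ define

$$
c_\alpha=N_c^{-1/2}\sum_{\rm colour}q_2^\dagger q_1,\qquad \omega=E_1-E_2,\qquad w=f_2-f_1,\qquad n=f_1(1-f_2). \tag{4}
$$

Below, an unlabelled $\int$ means $\int d^3p/(2\pi)^3$, summed over spins and energy signs.

At leading order in $1/N_c$ the $c_\alpha$ are Gaussian fields with $[c_\alpha,c^\dagger_{\alpha'}]=w\,\delta_{\alpha\alpha'}$. They obey the time-dependent random phase approximation [1,6]:

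$$
i\dot c=(\omega-i\epsilon\Gamma)\,c-g\,w\,v\int v^*c+i\eta,\qquad g=2N_cG/V . \tag{5}
$$

Here $v^*=\bar u_2i\gamma_5u_1$ times a cutoff factor, and $2\Gamma$ is the sum of the four rates of modes 1 and 2. The cutoff factor has compact support, is smooth in $s$, and equals one around the threshold momenta defined below. The quarks are initially uncorrelated, so $\langle c_\alpha^\dagger c_{\alpha'}\rangle=n\,\delta_{\alpha\alpha'}$ at $s_i$. The white noise $\eta$ has $\langle\eta^\dagger\eta\rangle$ of strength $\epsilon\mathcal N$, where

$$
\mathcal N=\partial_sn+2\Gamma n,\qquad \mathcal W=\partial_sw+2\Gamma w . \tag{6}
$$

Let $c^0$ denote the solution of (5) with $g=0$ and the same initial data and noise. It has covariance $n(s)$ at all times.

The spinors are exact solutions of the mean-field Dirac equation with their dynamical phases removed. Because of the gap $2M_i$, they have a regular adiabatic expansion in $\epsilon$. The $O(\epsilon)$ term of $v$ is smooth in $s$; it shifts the Mott time by $O(\epsilon)$ and changes none of our estimates. The $O(\epsilon^2)$ remainder adds only $O(\epsilon)$ to the errors below.

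The instantaneous meson energies are the zeros of

$$
D(q_0,s)=\frac1g-\Pi(q_0,s),\qquad \Pi(q_0,s)=\int\frac{w|v|^2}{\omega-q_0}. \tag{7}
$$

The quark-antiquark continuum begins where the two particles have equal velocities:

$$
\omega_0=\sqrt{\tilde P^2+(M_i+M_j)^2},\qquad \mathbf p_0=x\mathbf P,\qquad x=\frac{M_i}{M_i+M_j}. \tag{8}
$$

The other branches have $\omega\le\omega_L=[\tilde P^2+(M_i-M_j)^2]^{1/2}<\omega_0$.

Let $\mu$ be the reduced mass, $\gamma=\omega_0/(M_i+M_j)$, and $w_0$ the threshold value of $w$. Near threshold, $\omega-\omega_0\simeq k^2/2\gamma\mu$, where $\mathbf k$ is the relative momentum in the pair rest frame. Also $d^3p=V\gamma\,d^3k$ and $\sum_{\rm spin}|v|^2=2/\gamma^2$ there. Hence

$$
D\Big(\omega_0-\frac{y^2}{2\gamma\mu},s\Big)=\frac{V\mu w_0}{\pi}\,\big[y-\kappa(s)\big]+O(y^2), \tag{9}
$$

which defines the inverse scattering length $\kappa$.

The left side of (9) is smooth in $(y,s)$ for $y\ge0$. Indeed, by the Morse lemma and an angular average, its near-threshold part has the form $\int_{-\infty}^\infty dr\,r\,m(r^2,s)/(r-iy)$ with $m$ smooth and compactly supported. This is the Cauchy integral of a smooth function.

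The meson binds when $\kappa$ becomes positive. Just before that, the zero at $y\simeq\kappa<0$ is a virtual state and not a narrow resonance. A decay width therefore cannot describe the passage through the transition.

Several descriptions of meson formation have been developed. NJL transport calculations use the reactions $q\bar q\to MM'$ [7], which populate a given meson mode at a rate of order $1/N_c$. Instantaneous coalescence [8] projects quarks onto a chosen wave function and does not by itself conserve energy. Resonance recombination [9] conserves energy and has the correct equilibrium limit, but needs a meson above threshold. Equal-velocity combination [10] postulates that the meson spectrum is proportional to $f\bar f$ at comoving momenta. As far as we know, none of these derives the population created by the emergence of the bound state itself. We shall find that it is of order $N_c^0$.

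Our tools come from atomic physics. Demkov [11] found the electron spectrum produced when a level is pushed into the continuum. We use the contour method of Demkov and Osherov [12] and the zero-range Green function in a uniform field [13]. Two-body threshold crossings are also studied in [14]. That detailed balance should fix the number of bound states at threshold is an idea familiar from kinetic treatments of Feshbach molecules [15]. The present task is to establish a law of this kind from the relativistic many-body equation (5), without assuming equilibrium.

We write $(Y,X)=\int wY^*X$ and $\|X\|^2=\int|X|^2$. The equation adjoint to (5) is $\mathcal R[X]=0$, where

$$
\mathcal R[X]=i\dot X-(\omega+i\epsilon\Gamma)X+g\,v\,(v,X). \tag{10}
$$

We make three assumptions.

1. The transition occurs at $s=0$, with $w_0>0$ and $\dot\kappa>0$. For $0<s\le s_f$ the bound state continues as a zero $\Omega(s)\in(\omega_L,\omega_0)$ of $D$, with $Z^{-1}=\partial\Pi/\partial q_0>0$.
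2. Either $\mathbf p_0$ is constant, as for all pions and for kaons at rest, or $dx/ds\ne0$ on $[s_i,0]$.
3. The background is stable: solutions of $\mathcal R[X]=0$ obey $\|X(t')\|\le C\|X(t)\|$ for $t'\le t$, uniformly in $\epsilon$.

The third assumption can be verified in the cases of interest. Suppose that $w=\nu\omega$, with $\nu$ bounded between positive constants and $\partial_s\nu$ bounded. Suppose also that $D_0=D(0,s)=1/g-\int\nu|v|^2>0$, which excludes meson condensation. Put

$$
Q=\int\nu|X|^2+\frac{|j|^2}{D_0},\qquad j=\int\nu v^*X .
$$

For frozen coefficients and no bath, $i\,dj/dt=gD_0(v,X)$. The two terms of $Q$ then change at the opposite rates $\mp2g\,{\rm Im}[j^*(v,X)]$. In general, therefore, $|\dot Q|\le C\epsilon Q$. Since $Q$ is comparable to $\|X\|^2$, Gronwall's inequality gives stability.

The condition on $\nu$ holds whenever all quarks and antiquarks share a smooth occupation $f(E,s)<1/2$ with $\partial_Ef<0$, since $-\nu$ is then a divided difference of a decreasing function. This covers Fermi distributions scaled by an undersaturation factor, as in [3], for both mesons, any $\mathbf P$ and any expansion. It also holds for pions in a closed system that expands isotropically from such a state, because $\omega(s)/\omega(s_i)$ is then smooth and positive.

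At $\mathbf P=0$ the condition $D_0>0$ is automatic if the gap equation has the same cutoff. The Dirac Hamiltonians satisfy $H_i\gamma_5-\gamma_5H_j=(M_i+M_j)\gamma^0\gamma_5$, which gives $g\Pi(0)=-2G(\sigma_i+\sigma_j)/(M_i+M_j)$. Equation (2) then yields $gD_0=(m_i+m_j)/(M_i+M_j)$.

We can now state the result. The meson annihilation operator and occupation number are

$$
b=\int B^*c,\qquad B=\frac{Z^{1/2}v}{\omega-\Omega},\qquad n_M=\langle b^\dagger b\rangle,
$$

with $(B,B)=1$. Set $a_k=1$ at the Mott time, and define at that time

$$
k_*=(2\gamma\mu\dot\kappa)^{1/3},\qquad t_*=\frac{2\gamma\mu}{k_*^2},\qquad \mathbf F=\frac{\dot x\,\mathbf P}{\gamma\dot\kappa}. \tag{11}
$$

The vector $\mathbf F$ is the scaled relative force on the two quarks when their mass ratio changes. It is independent of $\epsilon$ and vanishes for pions.

**Result.** *Under assumptions 1–3, as $\epsilon\to0$, the occupation $n_M(s)$ converges for $0<s\le s_f$ to the solution of*

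$$
\frac{dn_M}{ds}=\int|B|^2\,(\mathcal N-\mathcal W\,n_M) \tag{12}
$$

*with the initial value*

$$
\boxed{\,n_M(0^+)=N_0=\frac{f_i(x\mathbf P)\,\bar f_j\big((1-x)\mathbf P\big)}{1-f_i(x\mathbf P)-\bar f_j\big((1-x)\mathbf P\big)}\,} \tag{13}
$$

*evaluated at the Mott time. In the closed system, $n_M=N_0$ for all $s>0$.*

*Moreover, just after the transition $b$ equals a single wave packet $\int X_{\rm in}^*c^0(0)$ of free pairs, up to a phase and an error that vanishes in mean square. With $\boldsymbol\xi=\mathbf k/k_*$, its momentum distribution $w|X_{\rm in}|^2$ is $K_F(\boldsymbol\xi)\,d^3\xi$, where*

$$
K_0=\frac1\pi e^{-4\xi^3/3},\qquad 
K_F=\frac1{\pi F^{4/3}}\left|\int d\mathcal E\;{\rm Ai}\Big(\frac{\xi_\perp^2-\mathcal E}{F^{2/3}}\Big)\,e^{-i\mathcal E\xi_\parallel/F}A(\mathcal E)\right|^2 . \tag{14}
$$

*Here $\xi_\parallel$ is the component along $\mathbf F$, the function $A$ is given by (18) and (19), and $\int K_F\,d^3\xi=1$.*

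The derivation follows $b$ backwards in time with explicit trial functions. For any $X(t)$, eqs. (5) and (10) give

$$
\frac d{dt}\int X^*c=\int X^*\eta+i\int\mathcal R[X]^*c . \tag{15}
$$

Applied to exact solutions, this identity and assumption 3 show that any $\int Y^*c(t)$ has root mean square at most $C\|Y\|$. A trial function therefore causes an error of at most $C\int\|\mathcal R\|\,dt$, plus $C$ times the norms of any jumps between its pieces.

Choose units with $2\gamma\mu=1$ at the Mott time, and rescale $s$ so that $\kappa=s+O(s^2)$. Rescale $v$ by a constant, compensating in $g$, so that the measure $w|v|^2$ near threshold is $[1+O(k+|s|)]\,d^3k/2\pi^2$. Then

$$
D(\omega_0-y^2,s)=y-s+O(y^2+s^2).
$$

Put $\delta=k_*=\epsilon^{1/3}$ and $\tau=t/t_*$, so that $s=\delta\tau$. From now on $\mathbf k=\delta\boldsymbol\xi$ is measured from the fixed point $\mathbf p_0(0)$. Thus

$$
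\Delta\equiv\omega-\omega_0=\delta^2e+O(k^3+|s|^3),\qquad e=|\boldsymbol\xi-\mathbf F\tau|^2 . \tag{16}
$$

We divide time at $\tau=\pm R$, where $R=\delta^{-\beta}$ and $\beta>0$ is small. The symbol $R^C$ stands for a power whose exponent does not depend on $\beta$.

We first solve the problem that governs the threshold region:

$$
i\partial_\tau\psi=e\psi-\phi(\tau),\qquad \int\frac{d^3\xi}{2\pi^2}\Big(\psi-\frac\phi e\Big)=-\tau\phi . \tag{17}
$$

With $\Theta=\int_0^\tau e\,d\tau'$, take the advanced solution of the first equation,

$$
\psi=-i\int_\tau^\infty e^{i\Theta(\tau')-i\Theta(\tau)}\phi(\tau')\,d\tau' .
$$

In the variable $\boldsymbol\xi-\mathbf F\tau$ that equation is autonomous, with Hamiltonian $-\nabla^2+\mathbf F\cdot\mathbf r$ and a point source. For $\phi=e^{-i\mathcal E\tau}$ the integral in (17) is therefore $\Pi_F(\mathcal E)\phi$, where $\Pi_F$ is $4\pi$ times the regular part of the advanced Green function at the origin:

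$$
\Pi_0=-\sqrt{-\mathcal E+i0},\qquad \Pi_F=\pi F^{1/3}\big[{\rm Ai}'(z){\rm Ci}'(z)-z\,{\rm Ai}(z){\rm Ci}(z)\big]. \tag{18}
$$

Here $z=-\mathcal E/F^{2/3}$ and ${\rm Ci}={\rm Bi}-i{\rm Ai}$. To check (18), integrate over transverse momenta. This shows that $d\Pi_F/d\mathcal E$ is the one-dimensional Green function $\pi F^{-1/3}{\rm Ai}\,{\rm Ci}$. The constant is fixed by $\Pi_F-\Pi_0\to0$ as $\mathcal E\to-\infty$.

The second equation of (17) is now of first order in $\mathcal E$, and its solution is

$$
\phi=\int\frac{d\mathcal E}{\sqrt{2\pi}}\,e^{-i\mathcal E\tau}A(\mathcal E),\qquad A'=-i\Pi_FA,\qquad |A(-\infty)|=1 . \tag{19}
$$

The oscillatory integrals are defined by cutting $A$ off smoothly at large negative $\mathcal E$ and then removing the cutoff.

We need three properties of this solution.

(a) By the Airy asymptotics, $A$ decays faster than any power as $\mathcal E\to+\infty$. As $\mathcal E\to-\infty$ it equals $e^{-2i|\mathcal E|^{3/2}/3}[\text{const}+O(|\mathcal E|^{-3/2})]$, and this expansion may be differentiated. For $\tau\to+\infty$ only the stationary point $\mathcal E=-\tau^2$ contributes. (When $F=0$, the contour can pass below the branch point.) Hence

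$$
\phi=e^{i\tau^3/3}\phi_1,\qquad |\phi_1|^2\sim2\tau,\qquad \partial_\tau^l\phi_1=O(\tau^{1/2-l}).
$$

For $\tau\to-\infty$ there is no stationary point and $A''$ is locally integrable, so $\phi$ and $\phi'$ are $O(\tau^{-2})$.

(b) For $\tau\ge1$ the phase in the integral for $\psi$ has derivative $e+\tau^2$, which is comparable to $\xi^2+\tau^2$. Two integrations by parts give

$$
\Big|\psi-\frac{\phi}{e+\tau^2}\Big|\le\frac{C\tau^{-1/2}}{(\xi^2+\tau^2)^2}. \tag{20}
$$

The $L^2$ norm of the right side is $O(\tau^{-3})$. Integrating by parts in the same way for any $|\tau|\le R$, we find that $\chi=\psi-\phi/(e+1)$ obeys $|\chi|\le CR^C(1+\xi)^{-4}$. By (17), $\int\chi\,d^3\xi/2\pi^2=(1-\tau)\phi$.

(c) Over a unit interval of time, one integration by parts bounds $|\int e^{i\Theta}\phi\,d\tau|$ by $C\sup(|\phi|+|\phi'|)/(1+e)$. Summing over intervals and using (a), we see that as $\tau\to-\infty$,

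$$
e^{i\Theta}\psi\to\psi_{\rm in}=-i\int_{-\infty}^\infty e^{i\Theta}\phi\,d\tau\qquad\text{in }L^2 .
$$

Define $K_F=|\psi_{\rm in}|^2/2\pi^2$. For $F=0$ we have $\psi_{\rm in}=-i\sqrt{2\pi}\,A(\xi^2)$, which gives $K_0$. This is Demkov's spectrum [11], reversed in time. For $F\ne0$ the phase $\Theta$ is cubic in $\tau$, and the $\tau$ integral gives the Airy function in (14). Plancherel's theorem in $\xi_\parallel$, together with $\int_z^\infty{\rm Ai}^2={\rm Ai}'^2-z{\rm Ai}^2$, gives

$$
\int K_F\,d^3\xi=-2\int{\rm Im}\,\Pi_F\,|A|^2\,d\mathcal E=|A(-\infty)|^2=1 .
$$

We return to the NJL model and begin with the late times $s\ge\delta R$. Let $\tilde B=\zeta(s)B$, with $\zeta$ fixed by $(B,(\partial_s-\Gamma)\tilde B)=0$ and $\zeta(s_f)=1$. Differentiating $(B,B)=1$ shows that

$$
\partial_s\ln|\zeta|^2=\int\mathcal W|B|^2 ,
$$

which is bounded. Take

$$
X=e^{-i\int\Omega\,dt}(\tilde B+\epsilon B_1),\qquad B_1=\frac{i(\partial_s-\Gamma)\tilde B}{\omega-\Omega}.
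$$

The condition on $\zeta$ says that $(v,B_1)=0$. Substitution in (10) then gives $\|\mathcal R\|=\epsilon^2\|(\partial_s-\Gamma)B_1\|$.

The smoothness of (9) implies $\omega_0-\Omega=s^2[1+O(s)]$ and $Z=2s[1+O(s)]$, with smooth brackets. If $\ell$ is the distance from the instantaneous threshold momentum, then near threshold $\omega-\Omega$ is comparable to $\ell^2+s^2$. Its first $s$ derivative is $O(\ell+s)$ and its second is bounded. Away from threshold, $|\omega-\Omega|$ is bounded below.

Each $s$ derivative therefore costs at most a factor $1/s$, so $\|B_1\|\le Cs^{-3}$ and $\|\partial_sB_1\|\le Cs^{-4}$. The total error is $O(\epsilon/(\delta R)^3)=O(R^{-3})$. Later noise is independent of earlier fields, and so (15) yields

$$
n_M(s_f)=|\zeta(\delta R)|^2\,n_M(\delta R)+\int_{\delta R}^{s_f}ds\,|\zeta|^2\int\mathcal N|B|^2+o(1). \tag{21}
$$

This is the integrated form of (12). It remains to find $b$ at $\tau=R$.

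Next consider the window $|\tau|\le R$. Let $U$ be a fixed small neighbourhood of the threshold on the quark-antiquark branch, and let $\theta=\int_0^t\omega_0\,dt'$. Take

$$
X=v\,e^{-i\theta}\,Y,\qquad Y=\frac{\delta^{1/2}\phi}{\Delta+\delta^2}+\delta^{-3/2}\,1_U\,\chi . \tag{22}
$$

The first term of $Y$ contributes

$$
\delta^{1/2}\phi\,\Pi(\omega_0-\delta^2)=\delta^{1/2}\phi\,\big[1/g-\delta(1-\tau)+O(R^2\delta^2)\big]
$$

to $e^{i\theta}(v,X)$. By (b), the second contributes $\delta^{3/2}[(1-\tau)\phi+O(R^C\delta\ln\delta^{-1})]$. The terms in $1-\tau$ cancel, leaving

$$
g\,(v,X)=e^{-i\theta}\delta^{1/2}\phi+O(R^C\delta^{5/2}\ln\delta^{-1}).
$$

The bath and the time dependence of $v$ add $O(R^C\delta^3)$ to $\|\mathcal R\|$. What remains of $\mathcal R$ is $ve^{-i\theta}$ times

$$
i\dot Y-\Delta Y+\delta^{1/2}\phi=\frac{\delta^{5/2}(i\phi'+\phi)}{\Delta+\delta^2}-\frac{i\delta^{1/2}\phi\,\dot\Delta}{(\Delta+\delta^2)^2}+\delta^{-3/2}1_U\,(i\delta^2\partial_\tau\chi-\Delta\chi).
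$$

Outside $U$ this is $O(R^C\delta^{5/2})$. Inside $U$ it would vanish by (17) if $\Delta$ were exactly $\delta^2e$. The corrections in (16), and those of $\dot\Delta$, bound it by $CR^C\delta^{3/2}/(1+\xi)$. Its norm over $\xi\lesssim1/\delta$ is again $O(R^C\delta^{5/2})$.

The window lasts a time $2R/\delta^2$. The total error, including the noise, is thus $O(R^C\delta^{1/2}\ln\delta^{-1})$, which vanishes for small enough $\beta$.

By (16), the function (22) differs in norm from $ve^{-i\theta}\delta^{-3/2}1_U\psi$ by $O(R^C\delta^{1/2})$. To the same accuracy, $B=v\delta^{-3/2}1_U\sqrt{2\tau}/(e+\tau^2)$ at $\tau=R$. Property (a) and eq. (20) show that the two pieces match there, up to a phase and $o(1)$.

Finally consider the early times $\tau\le-R$. Approximate $\psi_{\rm in}$ in $L^2$ by a smooth function $h$ with compact support that avoids $\boldsymbol\xi=0$. Take the free solution

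$$
X^0=v_0\,\delta^{-3/2}h(\boldsymbol\xi)\,\exp\Big[-i\int_0^t(\omega+i\epsilon\Gamma)\,dt'\Big],
$$

where $v_0$ is the threshold vertex at the Mott time. By (c) and (16), it matches (22) at $\tau=-R$ up to $C\|h-\psi_{\rm in}\|+o(1)$.

Its residual is $gv(v,X^0)$. Here $(v,X^0)$ is $\delta^{3/2}$ times a $\xi$ integral with a smooth amplitude and the phase $S=\int_0^t\omega\,dt'$. On the support of $h$ this phase is not stationary:

- If $\mathbf p_0$ is constant, strict convexity of $\omega(\mathbf p)$ gives $|\nabla_\xi S|\ge c|\tau|$.
- Otherwise, convexity along the line through $\mathbf P$ and assumption 2 show that $\mathbf P\cdot\nabla_p\omega$ at $\mathbf p_0(0)$ has a fixed sign and magnitude at least $c|s|$. Then $|\nabla_\xi S|\ge c\tau^2$.

In both cases the higher derivatives of $S$ are $O(|\tau|)$. Repeated integration by parts gives $|(v,X^0)|\le C_N\delta^{3/2}|\tau|^{-N}$ for every $N$. Consequently

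$$
\int\|\mathcal R\|\,dt\le C_N\,\delta^{-1/2}R^{1-N}\to0
$$

for $N$ large enough.

The fields $c$ and $c^0$ have the same initial data and the same noise. Equation (15) therefore lets us replace $c$ by $c^0$ in $\int X^{0*}c$ at $\tau=-R$. From there to $\tau=0$, the operator $\int X^{0*}c^0$ changes only by negligible noise.

Letting first $\epsilon\to0$ and then $h\to\psi_{\rm in}$, we obtain, up to a phase,

$$
b(\tau=R)=\int X_{\rm in}^*\,c^0(0)+o(1),\qquad X_{\rm in}=v_0\,\delta^{-3/2}1_U\,\psi_{\rm in}. \tag{23}
$$

The packet $X_{\rm in}$ concentrates at threshold, and $\int w|X_{\rm in}|^2\to1$. Its occupation $\int n|X_{\rm in}|^2$ therefore tends to the threshold value of $n/w$, which is $N_0$. Together with (21), this completes the derivation.

Let us now look at the consequences. For dilute quarks, (13) reduces to the equal-velocity rule of [10], with coefficient exactly one per meson state. The couplings, the cutoff and the bath enter only through the time of the transition and the state of the quarks at that time. No sphere of influence or hadronic wave function has to be chosen. The kernel is (14), and its width is set by the cube root of the cooling rate. Energy poses no difficulty, since capture takes place at zero binding and the binding then grows with the mean field.

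For Fermi distributions with fugacities $\lambda_i$ and $\lambda_{\bar j}$, eq. (13) becomes

$$
N_0=\frac1{(\lambda_i\lambda_{\bar j})^{-1}e^{\omega_0/T}-1}. \tag{24}
$$

Pions and kaons are thus born in chemical equilibrium with their constituents, although (5) contains no $q\bar q\to MM'$ reaction. Transport calculations of the type [7] that start each mode empty miss this leading-order population.

In a closed system $f(\mathbf p)$ is constant in time. Every pion mode that binds then has

$$
n_\pi(\mathbf P)=\frac{f^2(\mathbf P/2)}{1-2f(\mathbf P/2)},
$$

whenever it binds. This limits the yield. Take an initial Fermi distribution with a common fugacity $\lambda\le1$, and put $z_l=\int d^3p\,e^{-lE/T}$. Rescaling $\mathbf p\to\mathbf p/2$ shows that $z_{2l}\le z_l/8$. Hence $I_2=\sum_{l\ge1}\lambda^{2l}z_{2l}$ and $I_1=\sum_{l\ge1}\lambda^lz_l$ obey $I_2\le\lambda I_1/8$.

Summed over the three charge states and all $\mathbf P$, the pion occupations give at most $24I_2$. The light quarks and antiquarks give $8N_c(I_1-2I_2)$. Therefore

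$$
\frac{N_\pi}{N_q+N_{\bar q}}\le\frac3{N_c}\,\frac{\lambda}{8-2\lambda}. \tag{25}
$$

For $N_c=3$ this is at most $1/6$. At this order the transition alone cannot produce a pion-dominated system such as that of [3].

We should also check the entropy. The mode $b$ is Gaussian and has no anomalous correlations, by flavour conservation. At birth its number distribution is therefore geometric, with entropy $(1+N_0)\ln(1+N_0)-N_0\ln N_0$. By (23), this is the entropy of the incoming packet.

Moreover, any incoming mode $Y$ that commutes with the packet has $(X_{\rm in},Y)=0$. Its correlation with the packet is

$$
\int nX_{\rm in}^*Y=\int(n-N_0w)X_{\rm in}^*Y=o(1)\,\|Y\| .
$$

In the closed system the evolution is a canonical transformation, so the meson is likewise uncorrelated with the outgoing modes that commute with it. The transition thus moves one thermal mode from the continuum to the bound state with its entropy unchanged. This is the dynamical counterpart of the continuity found in equilibrium in [5].

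The result has definite limits. We have taken $N_c\to\infty$ first and $\epsilon\to0$ second, so $t_*$ must be short compared with the quark collision time and $k_*$ small compared with the quark masses. If a mass of about 100 MeV changes appreciably within 1 fm/$c$, then $k_*$ is not small. For nuclear collisions, (13) is therefore a limiting case and not yet a quantitative prediction. The coefficients in (12) depend on the simple bath (3), whereas (13) and (14) do not depend on its rates. Finally, the gluons enter only as a reservoir. The question raised in [3], of where their entropy goes at confinement, remains outside the NJL model.
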